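\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\title{Hamiltonian Additional Symmetries of Supersymmetric\\ Lax Hierarchies on Multi-Point Extended Phase Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We enlarge the algebra of matrix super-integro-differential operators on the supercircle by one component for each Floquet multiplier of the eigenfunctions. Every component carries its own traces. A B\"acklund transformation then presents the Lax flows, extended by evolutions of eigenfunctions, and their additional symmetries as commuting Casimir flows of one Poisson structure. No constraint on the Lax operator or the eigenfunctions is needed, and all the Lax equations are bi-Hamiltonian. For constrained operators the new Hamiltonians are the invariants of a formal Floquet exponent. At a generic point their flows and the constant gauge transformations span all the ``ghost'' symmetries of the positive loop superalgebra that preserve the boundary conditions. The results apply to the flows that define the supersymmetric Davey--Stewartson system.
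\end{abstract}

\noindent{\it Mathematics Subject Classification:} 37K10; 37K30; 37K35; 58A50

\section{Introduction}

Adler's trace \cite{Adler} and its supersymmetric version \cite{MR} turn Lax equations for integro-differential operators into Hamiltonian flows generated by Casimir functionals \cite{STS,OP}. The evolutions of eigenfunctions $f_k$ and adjoint eigenfunctions $f_k^*$ can be included in this picture \cite{OS}. For operators of one anticommuting variable this was done by Hentosh \cite{H}, who used the B\"acklund transformation $l=\tilde l+\sum_k f_kD^{-1}f_k^*$. Centrally extended and matrix versions were considered in \cite{HP,H09}.

When $\tilde l$ is a differential operator, the extended hierarchy has additional, or ghost, symmetries
\begin{gather}
\frac{dl}{d\tau_{s,k}}=-[M_k^s,l],\qquad
\frac{df_i}{d\tau_{s,k}}=(\delta_{ik}l^s-M_k^s)f_i,\qquad
\frac{df_i^*}{d\tau_{s,k}}=-(\delta_{ik}l^s-M_k^s)^*f_i^*,\nonumber\\
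M_k^s=\sum_{a+b=s-1}(l^af_k)D^{-1}(l^{*b}f_k^*).\label{ghost}
\end{gather}
They belong to a loop superalgebra of symmetries \cite{AGNP,NP}. In \cite{H} they are given a Hamiltonian form, with powers of an eigenvalue as Hamiltonians. That computation is formal. The Hamiltonians are introduced through the spectral problem and a normalization, and $D^{-1}$ is applied to periodic functions, which in general have no periodic primitive. We shall see that for periodic fields, $s\ge1$ and at least two values of $k$, no choice of integration constants makes \eqref{ghost} tangent to the phase space at a generic point.

In this paper we construct a Hamiltonian theory of these symmetries on the circle, for matrix operators and for eigenfunctions with arbitrary Floquet multipliers. We show that the Manin--Radul trace of a rational operator is a sum of traces attached to the multipliers, and we find all traces on these operators (Theorem~\ref{T1}). The new traces give commuting Hamiltonian flows for an arbitrary $\tilde l$ (Theorems~\ref{T2} and~\ref{T3}). For differential $\tilde l$ and distinct multipliers these flows include \eqref{ghost}, with polynomial Hamiltonians defined on the whole phase space (Theorem~\ref{T4}). The family obtained is complete (Theorem~\ref{T5}). The periodic case, in which all multipliers coincide, is treated in Theorem~\ref{T6}.

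The closest earlier construction is that of Wu and Zhou \cite{WZ}. They found bi-Hamiltonian structures for a scalar bosonic extension of the KP hierarchy with one additional pole, using series in a derivative expansion. Lax equations with several poles had been proposed by Szablikowski and B\l aszak \cite{SB} as an analog of the Whitham hierarchy \cite{K}. Our local algebras differ from those of \cite{SB,WZ}, and they allow any number of poles of any order. We also use several classical ideas: the trace of a finitely meromorphic operator function \cite{GS}, multi-pole splittings of loop algebras and the involutivity of monodromy invariants for first order systems \cite{FT}, moment maps into loop algebras \cite{AHH}, and recursive reduction to a normal form \cite{DS}.

\section{The multi-point algebraic scheme}

Let $x\in\mathbb R/\ZZ$, let $\theta$ be an anticommuting variable, and put $D=\partial_\theta+\theta\partial$, so that $D^2=\partial=\partial/\partial x$. Scalars belong to a finitely generated complex Grassmann algebra $\Lambda$. As usual, variations may involve further odd generators. The \emph{body} of an object is its reduction modulo the nilpotents of $\Lambda$. All commutators are graded.

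For a finite-dimensional superspace $U\neq0$, let $\cF(U)$ consist of the smooth periodic $u=u_0(x)+\theta u_1(x)$ with $u_0,u_1$ taking values in $U\otimes\Lambda$. Operators are right $\Lambda$-linear. A \emph{function} is a smooth matrix superfunction, regarded as a multiplication operator. Lax operators act on $\cF(U)$, and the definitions below are used for rectangular matrices as well.

Let $\iota$ be the inclusion of constants into $\cF$, and let $\sigma u=\int_0^1u_1\,dx$ be the Berezin integral. Then $D\iota=0$, $\sigma D=0$ and $\sigma\theta\iota=1$. A function $a$ is determined by $a\iota$, and also by $\sigma a$. We define the action and the adjoint action of an operator $T$ on functions by
\[
Ta\iota=(T\la a)\iota,\qquad \sigma bT=\sigma(b\ra T).
\]
Let $\cB$ be the algebra of operators for which the function $b\ra T$ exists for every $b$. It contains the algebra $\cD$ of differential operators $\sum_{j\ge0}a_jD^j$ and the Fourier multipliers of polynomial growth. For $P\in\cD$ the two actions are the remainders in
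\[
Pa=P'D+P\la a,\qquad bP=DP''+b\ra P,\qquad P',P''\in\cD,
\]
and in this form they make sense for nonperiodic functions too.

The finite sums of operators $a\iota\sigma b$ form an ideal $\cK\subset\cB$, consisting of the finite rank operators with smooth kernels. It carries the ordinary supertrace, and $\str[\cB,\cK]=0$. For even $a$ and odd $b$ we put
\[
\langle b,a\rangle=\str(\sigma ba\iota)=\str(a\iota\sigma b).
\]

On Bloch functions with multiplier $e^p$ the operator $D$ becomes $D_p=e^{-px}De^{px}=D+p\theta$. Its inverse
\begin{equation}\label{Dp}
D_p^{-1}=\partial_\theta(\partial+p)^{-1}+\theta
\end{equation}
is holomorphic for $p\notin2\pi\mathrm i\ZZ$ and has the principal part $\iota\sigma/p$ at $p=0$.

Fix $\mu_1,\dots,\mu_N\in\CC$ with \emph{distinct multipliers} $e^{\mu_k}$. The case $N=1$, $\mu_1=0$ is allowed. We introduce the algebra
\[
\cG=\cG_0\oplus\cG_1\oplus\dots\oplus\cG_N,\qquad
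\cG_0=\Big\{\sum_{j\le n}a_jD^j\Big\},\qquad
\cG_k=\ep^{-1}\cK[\ep^{-1}]\oplus\cB[[\ep]].
\]
Here $\cG_0$ is the usual algebra of formal super-integro-differential operators, and $\ep$ stands for $p-\mu_k$ in $\cG_k$. Put
\[
\Tr_0\sum a_jD^j=\str(a_{-1}\iota\sigma),\qquad
\Tr_kX_k=\str\res_\ep X_k,\qquad
\Tr=\Tr_0-\sum_{k=1}^N\Tr_k .
\]
The functional $\Tr_0$ is the Manin--Radul supertrace \cite{MR}, with its sign chosen so that $\Tr_0(aD^{-1}b)=\str(a\iota\sigma b)$. Each $\Tr_k$ is a supertrace, because $\res_\ep X_kY_k$ is a finite sum of products with a factor in $\cK$. The pairing of $\cB$ with $\cK$ is nondegenerate. Hence $(X,Y)=\Tr XY$ is a nondegenerate invariant form on $\cG$.

We embed $\cD$ into $\cG$ by sending $P$ to $P$ in $\cG_0$ and to $e^{-px}Pe^{px}$, $p=\mu_k+\ep$, in $\cG_k$. By \eqref{Dp} the elements $\nabla_k=D-\mu_k\theta$ are invertible in $\cG$. Let $\cG_+$ be the algebra of \emph{rational operators}, generated by $\cD$ and all $\nabla_k^{-1}$. Let $\cG_-$ be the subalgebra of those $X$ for which $X_0$ has negative order and $X_1,\dots,X_N\in\cB[[\ep]]$.

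For $j\ge0$ put $G_{k,j}=(\nabla_k^{-1}\theta)^j\nabla_k^{-1}$, and let $\cP_k$ be the span of the elements $aG_{k,j}b$. In $\cG_0$ the order of $G_{k,j}$ is at most $-j-1$. In the other components $\partial_\ep G_{k,j}=-(j+1)G_{k,j+1}$. Therefore $G_{k,j}$ has the principal part $\iota\sigma\ep^{-j-1}$ in $\cG_k$ and is regular in $\cG_i$ for $i\ne0,k$.

\begin{theorem}\label{T1}
{\rm(a)} One has $\cG_+=\cD\oplus\cP_1\oplus\dots\oplus\cP_N$ and $\cG=\cG_+\oplus\cG_-$. The projection $X_+$ is the sum of the differential part of $X_0$ and of the unique elements of $\cP_k$ that have the principal parts of $X_k$, $k=1,\dots,N$.

{\rm(b)} On $\cG_+$ the residue formula $\Tr_0=\Tr_1+\dots+\Tr_N$ holds. Both subalgebras $\cG_\pm$ are isotropic.

{\rm(c)} For $\Lambda=\CC$, every supertrace on $\cG_+$ has the form $X\mapsto\sum_{k=1}^N\Tr_k(\phi_kX_k)$ with unique $\phi_k\in\CC[[\ep]]$.
\end{theorem}

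\begin{proof}
(a) For a homogeneous function $g$ one has
\begin{equation}\label{hom}
\nabla_ig-(-1)^{|g|}g\nabla_k=D_{\mu_k-\mu_i}\la g .
\end{equation}
If $i\ne k$, every function has this form. If $i=k$, every function has this form up to a term $\theta c$ with a constant matrix $c$.

We show that $\cD+\sum\cP_k$ is stable under left multiplication by the generators of $\cG_+$. For functions this is clear. For $D$ it follows from $Da=\pm a\nabla_k+\tilde a$, $\nabla_kG_{k,0}=1$ and $\nabla_kG_{k,j}=\theta G_{k,j-1}$. For $P\in\cD$ division gives $P=\nabla_iP'+b$, so $\nabla_i^{-1}P\in\cD+\cP_i$. Finally, decomposing $a$ by means of \eqref{hom}, we get
\[
\nabla_i^{-1}aG_{k,j}=gG_{k,j}\pm\nabla_i^{-1}g\,\nabla_kG_{k,j}\pm\delta_{ik}\,cG_{k,j+1},
\]
and induction on $j$ applies. Thus $\cG_+=\cD+\sum\cP_k$.

Taking the principal part maps $\cP_k$ onto $\ep^{-1}\cK[\ep^{-1}]$. Every element of $\cP_k$ can be written as $\sum_{\alpha,j}a_\alpha G_{k,j}b_{\alpha j}$, where the $a_\alpha$ are linearly independent columns with complex coefficients and the $b_{\alpha j}$ are rows. If its principal part vanishes, then $\sum_\alpha a_\alpha\iota\sigma b_{\alpha j}=0$ for each $j$, and so all $b_{\alpha j}=0$. The map is therefore bijective. Since elements of $\cP_k$ have negative order in $\cG_0$, (a) follows.

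(b) All the traces vanish on $\cD$ and on $aG_{k,j}b$ with $j\ge1$. On $aG_{k,0}b$ both $\Tr_0$ and $\Tr_k$ equal $\str(a\iota\sigma b)$, and the others vanish. So $\Tr$ vanishes on the algebra $\cG_+$. A product of two elements of $\cG_-$ has order at most $-2$ in $\cG_0$ and has no poles, so $\Tr$ vanishes on it as well.

(c) Let $\tau$ be a supertrace. The space $\cD$ is spanned by the operators $a\partial^n$, where $a$ is a smooth function of $x$ with values in $\operatorname{End}(\CC[\theta]\otimes U)$. For $e=e^{2\pi\mathrm ix}$ the commutator $[ae^{-1}\partial^{n+1},e]$ has the leading term $2\pi\mathrm i(n+1)a\partial^n$. By induction $\tau(\cD)=0$.

By cyclicity $\tau$ is now determined by the functionals $\tau_{k,j}(a)=\tau(aG_{k,j})$. These vanish on $[c,a]$ for constant matrices $c$. They also vanish on $[D,a]$, because the difference $[\nabla_k,aG_{k,j}]-[D,a]G_{k,j}$ equals $\pm2a$ for $j=0$ and $[\theta,aG_{k,j-1}]$ for $j\ge1$. The functions $[c,a]$ and $[D,a]$ span a subspace of codimension one. Hence $\tau_{k,j}(a)=c_{k,j}\str(a\iota\sigma)$. Since $\Tr_k(\ep^jaG_{i,n})=\delta_{ik}\delta_{jn}\str(a\iota\sigma)$, the assertion holds exactly for $\phi_k=\sum_jc_{k,j}\ep^j$.
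\end{proof}

From now on Lax operators and gradients are even elements of $\cG$. We use the following standard result \cite{STS,LP,OR}. Suppose that an associative algebra with a nondegenerate trace form is the direct sum of two isotropic subalgebras. Then
\begin{equation}\label{Theta}
\Theta_l(X)=[X_+,l]-[X,l]_+,\qquad \Theta'_l(X)=(lX)_+l-l(Xl)_+
\end{equation}
are compatible Poisson structures. Here $X$ is the gradient of a functional, $\delta\gamma=(X,\delta l)$. By Theorem~\ref{T1} this result applies to the even part of $\cG$.

Fix $m\ge1$, and let $\cG^{(m)}$ be the affine space of even $l\in\cG$ with
\[
l_0=\partial^m+\sum_{j<2m}a_jD^j .
\]
We have $\Theta_l(X)=[X,l]_--[X_-,l]$ and $\Theta'_l(X)=l(Xl)_--(lX)_-l$. In $\cG_0$ these expressions have order less than $2m$, so both structures restrict to $\cG^{(m)}$.

On $\cG^{(m)}$ there are two kinds of Casimir functionals,
\begin{equation}\label{Cas}
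\gamma_n=\frac{m}{n+m}\Tr_0l_0^{(n+m)/m},\qquad
H_{k,s,j}=\frac1{s+1}\Tr_k\big(\ep^jl_k^{s+1}\big),\qquad n,s,j\ge0 .
\end{equation}
Each gradient has a single nonzero component, namely $l_0^{n/m}\in\cG_0$ or $-\ep^jl_k^s\in\cG_k$. Its projection to $\cG_+$ is $B_n$ or $-M_{k,s,j}$ respectively. Here $B_n$ is the differential part of $l_0^{n/m}$, and $M_{k,s,j}$ is the element of $\cP_k$ with the principal part of $\ep^jl_k^s$.

\section{Product Poisson structure and its B\"acklund transformation}

Let $V=V_1\oplus\dots\oplus V_N$ be a sum of nonzero finite-dimensional superspaces with projectors $E_k$. Put $\mu=\sum\mu_kE_k$ and $\nabla=D-\theta\mu$. Let $W$ be the space of pairs $(q,r)$ of periodic functions, where $q\colon V\to U$ is even and $r\colon U\to V$ is odd. We write $q_k=qE_k$ and $r_k=E_kr$. The eigenfunctions and adjoint eigenfunctions are
\[
f=qe^{x\mu},\qquad f^*=e^{-x\mu}r .
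\]
Thus $f_k=fE_k$ has the multiplier $e^{\mu_k}$, and $q\nabla^{-1}r=fD^{-1}f^*$ in $\cG_0$. For $U=\CC$ and $V_k=\CC^{1|1}$, the block $f_k$ is the pair of an even and an odd eigenfunction used in \cite{H}. No spectral equation is imposed on $f$ or $f^*$.

On the extended phase space $\cX=\cG^{(m)}\times W$, with points $(\tilde l,q,r)$, write
\[
\delta\gamma=(X,\delta\tilde l)+\langle\gamma_q,\delta q\rangle+\langle\delta r,\gamma_r\rangle .
\]
The product of $\Theta$ and the canonical structure on $W$ assigns to $\gamma$ the flow
\begin{equation}\label{prod}
\dot{\tilde l}=\Theta_{\tilde l}(X),\qquad \dot q=\gamma_r,\qquad \dot r=-\gamma_q .
\end{equation}
We apply the B\"acklund transformation
\begin{equation}\label{Back}
(\tilde l,q,r)\mapsto(l=\tilde l+J,\,q,\,r),\qquad J=q\nabla^{-1}r\in\cG_+ .
\end{equation}

For $X\in\cG$ let $X^{[k]}\in\cB$ be the value at $\ep=0$ of the $k$-th component of $X_-$. For even $a$ and odd $b$ the isotropy of $\cG_+$ gives
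\[
(X,a\nabla_k^{-1}b)=(X_-,a\nabla_k^{-1}b)=-\str\big(X^{[k]}a\iota\sigma b\big)
=-\langle b,X^{[k]}\la a\rangle=-\langle b\ra X^{[k]},a\rangle .
\]
Suppose that a functional has the gradient $(X,\gamma_q,\gamma_r)$ in the variables $(l,q,r)$. Then in the variables $(\tilde l,q,r)$ its gradient is
\[
\Big(X,\ \gamma_q-\sum_kr_k\ra X^{[k]},\ \gamma_r-\sum_kX^{[k]}\la q_k\Big).
\]
The terms containing $X^{[k]}$ contribute to $\dot J$ an element of $\sum\cP_k$ with principal parts $-[X^{[k]},q_k\iota\sigma r_k]/\ep$. By Theorem~\ref{T1}(a) this element is $-[X_-,J]_+$, which equals $\Theta_J(X)$ because $J\in\cG_+$. Since $\Theta_{\tilde l}+\Theta_J=\Theta_l$, we have proved the following theorem.

\begin{theorem}\label{T2}
The transformation \eqref{Back} carries \eqref{prod} into the Poisson structure
\begin{gather}
\dot l=\Theta_l(X)+\gamma_r\nabla^{-1}r-q\nabla^{-1}\gamma_q,\nonumber\\
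\dot q=\gamma_r-\sum_kX^{[k]}\la q_k,\qquad
\dot r=-\gamma_q+\sum_kr_k\ra X^{[k]} .\label{L}
\end{gather}
In particular, $(\tilde l,q,r)\mapsto l$ is a Poisson map onto $(\cG^{(m)},\Theta)$.
\end{theorem}

If a functional depends only on $(l_0,q,r)$, then $X_+$ is the differential part of $X_0$ and $X^{[k]}=-e^{-\mu_kx}X_+e^{\mu_kx}$. Hence \eqref{L} closes on the variables $(l_0,q,r)$. For $U=\CC$, $N=1$ and $\mu_1=0$ this quotient is the Poisson space constructed in \cite{H}.

\begin{theorem}\label{T3}
With respect to \eqref{L}, the functional $\gamma_n$ generates the extended Lax flow
\begin{equation}\label{tflow}
\dot l=[B_n,l],\qquad \dot f=B_n\la f,\qquad \dot f^*=-f^*\ra B_n,
\end{equation}
and $H_{k,s,j}$ generates the flow
\begin{equation}\label{tauflow}
\dot l=-[M_{k,s,j},l],\qquad \dot q_i=Y^{[i]}\la q_i,\qquad \dot r_i=-r_i\ra Y^{[i]},
\end{equation}
where $Y=\ep^jl_k^s-M_{k,s,j}\in\cG_-$. All the functionals \eqref{Cas} are in involution. Their flows commute on the whole of $\cX$ and preserve the matrices $Q_k=\sigma r_kq_k\iota$. For $n,s\ge1$ the equations for $l$ are also Hamiltonian with respect to $\Theta'$, with the Hamiltonians $\frac mn\Tr_0l_0^{n/m}$ and $H_{k,s-1,j}$.
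\end{theorem}

\begin{proof}
Let $X,X'$ be two of the gradients, and let $\partial_X,\partial_{X'}$ be their flows. Then $[X,l]=[X',l]=[X,X']=0$. Formula \eqref{L} becomes
\begin{equation}\label{gen}
\partial_Xl=[X_+,l]=-[X_-,l],\qquad
\partial_Xq_k=-X^{[k]}\la q_k,\qquad \partial_Xr_k=r_k\ra X^{[k]} .
\end{equation}
This gives \eqref{tflow}, \eqref{tauflow} and $\partial_XQ_k=0$. The bracket of the two functionals is $(X',[X_+,l])=(X_+,[l,X'])=0$.

We have $\partial_{X'}X=[X'_+,X]$. For integer powers of $l$ this is the Leibniz rule. For fractional powers, the difference $\Delta=\partial_{X'}l_0^{1/m}-[X'_+,l_0^{1/m}]$ satisfies $\sum_{a+b=m-1}l_0^{a/m}\Delta\, l_0^{b/m}=0$, and comparison of leading terms gives $\Delta=0$. Using $[X,X']=0$ we find
\[
\partial_{X'}X_--\partial_XX'_-=\big([X'_+,X]-[X_+,X']\big)_-
=\big([X_-,X'_-]-[X_+,X'_+]\big)_-=[X_-,X'_-].
\]
Evaluation at $\ep=0$ is a homomorphism on $\cG_-$. So this zero curvature identity shows that the flows \eqref{gen} commute on $l$, $q$ and $r$.

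Finally, $[X,l]=0$ implies $\Theta'_l(X)=[(lX)_+,l]$, which gives the last assertion.
\end{proof}

\section{Hierarchies of additional symmetries and Floquet exponents}

Let $\cX_c\subset\cX$ be the constrained phase space, on which
\[
\tilde l=L=\partial^m+\sum_{j=0}^{2m-1}a_jD^j\in\cD,\qquad l=L+q\nabla^{-1}r\in\cG_+ .
\]
Here $\Theta_L(X)=-[X_-,L]_+$ is the differential part of $-[(X_-)_0,L]$, and $(X,\delta L)=\Tr_0((X_-)_0\,\delta L)$. Thus $\cX_c$ is a Poisson subspace. Its structure is the product of the linear Lie--Poisson structure for $L$ and the canonical structure on $W$, which is the one used for the additional symmetries in \cite{H}. On $\cX_c$ the $H_{k,s,j}$ are polynomial functionals of $(L,q,r)$, and the residue formula gives
\[
\gamma_{ms}=\sum_{k=1}^NH_{k,s,0}.
\]

We first state precisely what \eqref{ghost} means. Consider series in $z^{-1}$ whose coefficients are functions on the line, subject to
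\begin{equation}\label{lin}
\begin{aligned}
(z-L)\la\Psi&=f\Omega,& [D,\Omega]&=f^*\Psi,&\Omega&=1+O(z^{-1}),\\
\Psi^*\ra(z-L)&=\Omega^*f^*,\qquad& [D,\Omega^*]&=-\Psi^*f,\qquad&\Omega^*&=1+O(z^{-1}).
\end{aligned}
\end{equation}
These equations say that $\Psi=\sum z^{-n-1}l^nf$ and $\Psi^*=\sum z^{-n-1}l^{*n}f^*$. The coefficients of $\Omega$ and $\Omega^*$ are the primitives needed to compute these expressions. Any other choice of integration constants replaces a solution by $(\Psi g,\Omega g,h\Psi^*,h\Omega^*)$, with constant even matrices $g,h=1+O(z^{-1})$.

For an even $Z\in\operatorname{End}(V\otimes\Lambda)((z^{-1}))$ define the \emph{ghost vector} $\xi_Z$ by
\begin{equation}\label{xi}
\dot L=-\big[\res_z\Psi ZD^{-1}\Psi^*,L\big]_+,\qquad
\dot f=\res_z\Psi Z\Omega^*,\qquad \dot f^*=-\res_z\Omega Z\Psi^* .
\end{equation}
In this formula $\res_z$ is the coefficient of $z^{-1}$ and the subscript $+$ denotes the differential part. Only the polynomial part of $Z$ matters. These vectors are the positive loop symmetries of integer grade of \cite{AGNP,NP}.

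If $E$ is the projector onto one block of eigenfunctions, expanding \eqref{xi} with $Z=z^sE$ gives \eqref{ghost}. Other integration constants give $Z=z^sgEh$. A ghost vector is tangent to $\cX_c$ if $\dot L$, $\dot q$ and $\dot r$ are periodic.

The following normal form selects the integration constants. Put
\[
\rho_0=(z-L)^{-1}=\sum_{n\ge0}z^{-n-1}L^n,\qquad S=\nabla-r\rho_0q .
\]

\begin{lemma}\label{NF}
There are even series $\hat\Omega=1+O(z^{-1})$, $\Xi=1+O(z^{-1})$ and $A=\bigoplus_kA_k$ such that
\begin{equation}\label{nf}
\Xi S\hat\Omega=\nabla_A:=D-\theta A,\qquad A_k=\mu_k+Q_kz^{-1}+O(z^{-2}).
\end{equation}
Their coefficients are periodic functions, periodic differential operators and constant block-diagonal matrices respectively, and they depend polynomially on $(L,q,r)$.
\end{lemma}

\begin{proof}
The coefficient of $z^{-n}$ in \eqref{nf} reads
\[
\Xi^{(n)}\nabla+\nabla\hat\Omega^{(n)}+\theta A^{(n)}=P,
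\]
where $P$ is an odd differential operator determined by the previous coefficients. Write $P=P'\nabla+y$ with a function $y$. By \eqref{hom} the equation $[\nabla,\hat\Omega^{(n)}]+\theta A^{(n)}=y$ can be solved block by block, with $A_k^{(n)}=\sigma E_kyE_k\iota$. The solution is unique if the diagonal blocks of $\hat\Omega^{(n)}|_{\theta=0}$ have zero mean. Put $\Xi^{(n)}=P'-\hat\Omega^{(n)}$. For $n=1$ one has $P=rq$, so $A_k^{(1)}=Q_k$.
\end{proof}

Define periodic functions $\hat\Psi$, $\hat\Psi^*$, $\hat\Omega^*$ as the remainders in the divisions
\begin{equation}\label{div}
\rho_0q\hat\Omega=P_1\nabla_A+\hat\Psi,\qquad
\Xi r\rho_0=\nabla_AP_2+\hat\Psi^*,\qquad
\Xi=\nabla_AP_3+\hat\Omega^* ,
\end{equation}
and put
\begin{equation}\label{Floq}
\Psi=\hat\Psi e^{xA},\qquad \Omega=e^{-x\mu}\hat\Omega e^{xA},\qquad
\Psi^*=e^{-xA}\hat\Psi^*,\qquad \Omega^*=e^{-xA}\hat\Omega^*e^{x\mu}.
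\end{equation}
These series solve \eqref{lin}. Indeed, $\nabla_A=e^{xA}De^{-xA}$, so that $\nabla_A\la e^{xA}=0$ and $e^{-xA}\ra\nabla_A=0$. Then \eqref{div} gives
\[
\Psi=\rho_0\la(f\Omega),\qquad \Omega^*e^{-x\mu}=e^{-xA}\ra\Xi,\qquad \Psi^*=(\Omega^*f^*)\ra\rho_0 .
\]
Letting $S\hat\Omega=\Xi^{-1}\nabla_A$ act on $e^{xA}$ gives $[D,\Omega]=f^*\Psi$. Letting $\Xi S=\nabla_A\hat\Omega^{-1}$ act on $e^{-xA}$ from the right gives $[D,\Omega^*]=-\Psi^*f$. In periodic form the last two equations are
\begin{equation}\label{hat}
r\hat\Psi=\nabla\hat\Omega-\hat\Omega\nabla_A,\qquad
\hat\Psi^*q=\hat\Omega^*\nabla-\nabla_A\hat\Omega^* .
\end{equation}
Thus $A(z)$ is a formal Floquet exponent of the spectral problem $l\Psi=z\Psi$. From now on $\xi_Z$ is defined by means of the solution \eqref{Floq}.

\begin{theorem}\label{T4}
On $\cX_c$ the Hamiltonian vector field of $H_{k,s,j}$ is $\xi_Z$ with $Z=z^s(A-\mu)^jE_k$, and
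\begin{equation}\label{genf}
\sum_{s\ge0}H_{k,s,j}\,z^{-s-1}=\frac1{j+1}\str\big(A_k(z)-\mu_k\big)^{j+1}.
\end{equation}
In particular, with the integration constants \eqref{Floq}, the additional symmetries \eqref{ghost} of the blocks $V_k$ are commuting Hamiltonian vector fields on the whole of $\cX_c$. Their Hamiltonians are $H_{k,s,0}$. The functionals $\gamma_n$ and $H_{k,s,0}$ with $n,s\ge0$ and $k<N$ are functionally independent.
\end{theorem}

\begin{proof}
Let $\rho=(z-l)^{-1}=\sum z^{-n-1}l^n$. From $(z-l)\rho_0q=q\nabla^{-1}S$ and $r\rho_0(z-l)=S\nabla^{-1}r$ we obtain
\[
\rho q\nabla^{-1}=\rho_0qS^{-1},\qquad \nabla^{-1}r\rho=S^{-1}r\rho_0,\qquad
\rho=\rho_0+\rho_0qS^{-1}r\rho_0 .
\]
Substitute $S^{-1}=\hat\Omega\nabla_A^{-1}\Xi$ and use \eqref{div}. Modulo differential operators,
\begin{equation}\label{three}
\rho\equiv\hat\Psi\nabla_A^{-1}\hat\Psi^*,\qquad
\rho q\nabla^{-1}\equiv\hat\Psi\nabla_A^{-1}\hat\Omega^*,\qquad
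\nabla^{-1}r\rho\equiv\hat\Omega\nabla_A^{-1}\hat\Psi^* .
\end{equation}
Moreover $\nabla_A^{-1}=\sum_k\sum_{n\ge0}(A-\mu)^nE_kG_{k,n}$. Hence, for $Z=z^s(A-\mu)^jE_k$, the series $Z\nabla_A^{-1}$ has coefficients in $\cP_k$, and its principal part in $\cG_k$ is that of $z^s\ep^j\nabla_A^{-1}$.

Since $l^s=\res_zz^s\rho$, the first relation in \eqref{three} gives
\[
M:=M_{k,s,j}=\res_z\hat\Psi Z\nabla_A^{-1}\hat\Psi^* .
\]
As $Z$ commutes with $A$, the component $M_0$ equals $\res_z\Psi ZD^{-1}\Psi^*$. The gradient $X$ of $H_{k,s,j}$ has $(X_-)_0=M_0$, so $\dot L=-[M_0,L]_+$, as required in \eqref{xi}.

Next, \eqref{hat} gives
\begin{align*}
Mq\nabla^{-1}&=\res_z\hat\Psi Z\nabla_A^{-1}\hat\Omega^*-\big(\res_z\hat\Psi Z\hat\Omega^*\big)\nabla^{-1},\\
\nabla^{-1}rM&=\res_z\hat\Omega Z\nabla_A^{-1}\hat\Psi^*-\nabla^{-1}\res_z\hat\Omega Z\hat\Psi^* .
\end{align*}
The first terms on the right lie in $\cP_k$. By \eqref{three} they have the principal parts of $\ep^jl_k^sq\nabla^{-1}$ and $\nabla^{-1}r\ep^jl_k^s$ respectively. So, for $Y$ as in \eqref{tauflow}, the elements $Yq\nabla^{-1}$ and $\nabla^{-1}rY$ have in every $\cG_i$, $i\ge1$, the principal parts of
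\[
\big(\res_z\hat\Psi Z\hat\Omega^*\big)\nabla^{-1}\qquad\text{and}\qquad
\nabla^{-1}\res_z\hat\Omega Z\hat\Psi^* .
\]
By \eqref{tauflow} they also have the principal parts of $\dot q\nabla^{-1}$ and $-\nabla^{-1}\dot r$. Therefore $\dot q=\res_z\hat\Psi Z\hat\Omega^*$ and $\dot r=-\res_z\hat\Omega Z\hat\Psi^*$. These are the remaining equations in \eqref{xi}.

To prove \eqref{genf}, use $\partial_zS=r\rho_0^2q$ and the cyclicity of $\Tr_k$:
\[
\Tr_k(\ep^j\rho)=\Tr_k(\ep^jS^{-1}\partial_zS)
=\Tr_k(\ep^j\nabla_A^{-1}\partial_z\nabla_A)
=-\str\big((A_k-\mu_k)^j\partial_zA_k\big).
\]
In the second equality the factors $\Xi^{-1}$ and $\hat\Omega^{-1}$ of $S$ contribute traces of elements without poles, which vanish. The third equality uses $\partial_z\nabla_A=-\theta\partial_zA$ and $\sigma\theta\iota=1$. The left-hand side is $\sum_s(s+1)H_{k,s,j}z^{-s-2}$, and integration in $z$ gives \eqref{genf}.

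For the independence consider the following \emph{test point}. Take $L=\partial^m$ and $r=0$. Let the columns of $q$ have complex coefficients and infinite, pairwise disjoint sets of Fourier modes. At this point $\gamma_n$ gives $\dot f=\partial^n\la f$, and $H_{k,s,0}$ gives $\dot f=\partial^{ms}\la f_k$. No nonzero polynomial in $\partial$ annihilates a column of $f$. In a linear relation among these vectors, the block $f_N$ forces the coefficients of the $\gamma_n$ to vanish. The blocks $f_k$, $k<N$, then force the other coefficients to vanish.
\end{proof}

If $V_k=\CC^{1|0}$ and $Q_k$ is invertible, the equation $p=A_k(z)$ defines an eigenvalue $z=\lambda_k(p)$ with a simple pole at $\mu_k$. By \eqref{genf} and Lagrange inversion,
\[
H_{k,s,0}=\frac1{s+1}\res_{p=\mu_k}\lambda_k(p)^{s+1}.
\]
This gives an exact meaning to the idea of \cite{H} that the additional symmetries are generated by powers of an eigenvalue.

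We now determine which ghost vectors respect the boundary conditions. A constant even block-diagonal matrix $Z_0$ gives the gauge transformation $\dot q=qZ_0$, $\dot r=-Z_0r$, with the Hamiltonian $\langle r,qZ_0\rangle$. Put
\[
\hat Q_k=z(A_k-\mu_k)=Q_k+O(z^{-1}).
\]

\begin{theorem}\label{T5}
For every $d\ge0$ there is an open dense subset of $\cX_c$ at whose points the following conditions on an even polynomial $Z(z)$ of degree at most $d$ are equivalent:
\begin{enumerate}
\item[\rm(i)] $\xi_Z$ is tangent to $\cX_c$;
\item[\rm(ii)] $Z=\bigoplus Z_k$ is block-diagonal, and $[\hat Q_k,Z_k]$ contains no positive powers of $z$;
\item[\rm(iii)] $\xi_Z$ is the sum of a constant gauge transformation and a linear combination, with even coefficients in $\Lambda$, of the Hamiltonian vectors of the $H_{k,s,j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We impose two conditions on the body of the point. The first is that the complex linear map $Z\mapsto\res_z\Psi Z\Omega^*$ is injective on matrix polynomials of degree at most $d$. At the test point $\Omega^*=1$, and this map sends $\sum Z^{(n)}z^n$ to $\sum(\partial^{mn}\la f)Z^{(n)}$, so it is injective there. The condition therefore holds off the zero set of a nonzero continuous polynomial, namely a suitable minor. It implies injectivity over $\Lambda$, as one sees from the terms of lowest Grassmann degree.

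The second condition is that the body of each $Q_k$ has simple spectrum. If the columns of $q_k$ are independent, a choice of $r_k$ makes $Q_k$ any even complex matrix. So this condition also holds off the zero set of a nonzero polynomial. Both conditions together hold on an open dense set.

Assume (i). By \eqref{Floq},
\[
0=\dot f(x+1)e^{-\mu}-\dot f(x)=\res_z\Psi\,(e^AZe^{-A}-Z)\,\Omega^* .
\]
Injectivity gives $(e^{\ad A}-1)Z=O(z^{-1})$. On an off-diagonal block, $e^{\ad A}-1$ is a power series in $z^{-1}$ with the nonzero constant term $e^{\mu_i-\mu_k}-1$. So these blocks of $Z$ vanish. On the $k$-th diagonal block, $e^{\ad A}-1$ is $z^{-1}\ad\hat Q_k$ times an invertible power series. This gives (ii).

Assume (ii). Since the body of $Q_k$ has simple spectrum, $\hat Q_k$ is diagonalized by an even invertible matrix over $\Lambda[[z^{-1}]]$, and its eigenvalues have invertible differences. In the new basis the off-diagonal entries of $Z_k$ contain no positive powers of $z$. Lagrange interpolation of the diagonal entries gives
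\[
Z_k=\sum_jc_j(z)\hat Q_k^j+Z_{k,0}+O(z^{-1}),
\]
with finitely many even scalar polynomials $c_j$ and a constant matrix $Z_{k,0}$. By Theorem~\ref{T4}, the term $z^n\hat Q_k^j$ corresponds to $H_{k,n+j,j}$. This gives (iii).

Finally, (iii) implies (i), because Hamiltonian vectors are tangent to $\cX_c$.
\end{proof}

Suppose that two blocks of eigenfunctions share a multiplier, so that the projector $E$ of one of them is a proper part of some $E_k$. For any integration constants, \eqref{ghost} is $\xi_Z$ with $Z=z^sE+O(z^{s-1})$. If $s\ge1$, condition (ii) requires $[Q_k,E]=0$, which fails generically. Together with Theorem~\ref{T4} this shows that \emph{the flows \eqref{ghost} of all the blocks can be defined on the whole phase space if and only if the blocks have distinct multipliers}.

For periodic fields a modification is therefore needed. Let $N=1$ and $\mu_1=0$, and write $Q=Q_1$ and $\hat Q=zA$. Let $O_1,\dots,O_n\subset\CC$ be disjoint open sets with indicator functions $\chi_a$. Consider the open subset of $\cX_c$ on which the spectrum of the body of $Q$ lies in $\bigcup O_a$. There the Cauchy integral defines the spectral projectors $\chi_a(\hat Q)$, order by order in $z^{-1}$. Put
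\[
h_{a,s}=\res_zz^s\str\big(\chi_a(\hat Q)A\big),\qquad s\ge0 .
\]

\begin{theorem}\label{T6}
The Hamiltonian vector field of $h_{a,s}$ is $\xi_Z$ with $Z=z^s\chi_a(\hat Q)$. These fields preserve $Q$, and they commute with each other and with the flows of Theorem~{\rm\ref{T3}}. Let $V=\bigoplus V^{(a)}$, and consider the invariant locus on which $Q=\bigoplus Q^{(a)}$, with the spectrum of the body of $Q^{(a)}$ in $O_a$. On this locus the fields are the additional symmetries \eqref{ghost} of the blocks $V^{(a)}$, for a suitable choice of integration constants.
\end{theorem}

\begin{proof}
With $\eta(\zeta)=\zeta\chi_a(\zeta)$ we have $h_{a,s}=\res_zz^{s-1}\str\eta(\hat Q)$. This depends only on $\hat Q$ modulo $z^{-s-1}$. Fix a point. By the Cayley--Hamilton theorem and nilpotency, a high power $w$ of the characteristic polynomial of the body of $Q$ satisfies $w(\hat Q)=O(z^{-s-1})$ at this point.

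Write $\eta=\eta_1+w^3\eta_2$, where $\eta_1=\sum c_j\zeta^j$ is a polynomial and $\eta_2$ is holomorphic on $\bigcup O_a$. By \eqref{genf}, the functional $h_{a,s}$ has at the point the same differential as
\[
H=\sum_{j\ge0}(j+1)c_{j+1}H_{1,s+j,j}.
\]
By Theorem~\ref{T4}, the field of $H$ is $\xi_Z$ with $Z=z^s\eta_1'(\hat Q)$. The difference $\chi_a-\eta_1'=\eta'-\eta_1'$ is divisible by $w^2$. This proves the formula for the field of $h_{a,s}$ at the chosen point, and hence everywhere.

The same divisibility shows that the fields of $h_{a,s}$ and $H$ agree to first order at the point. The commutator of two fields at a point depends only on their first jets. So commutativity and conservation of $Q$ follow from Theorem~\ref{T3}.

On the stated locus let $E^{(a)}$ be the projector onto $V^{(a)}$, and put $g=\sum_a\chi_a(\hat Q)E^{(a)}$. Then $g=1+O(z^{-1})$ and $\chi_a(\hat Q)=gE^{(a)}g^{-1}$. Hence the field is \eqref{ghost}, computed with the solution $(\Psi g,\Omega g,g^{-1}\Psi^*,g^{-1}\Omega^*)$ of \eqref{lin}.
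\end{proof}

We return to arbitrary $N$ and write out the first nontrivial Hamiltonian. For $i\ne k$ let $u_{ik}$ be the unique function with
\[
[D,u_{ik}]=f_i^*f_k,\qquad u_{ik}(x+1)=e^{\mu_k-\mu_i}u_{ik}(x).
\]
For $J_k=q_k\nabla_k^{-1}r_k$ the residue formula gives $\Tr_kJ_k^2=\Tr_0J_k^2=0$. Hence
\[
H_{k,1,0}=\Tr_k\big((l-J_k)J_k\big)=\langle f_k^*,L\la f_k\rangle+\sum_{i\ne k}\langle f_k^*,f_iu_{ik}\rangle .
\]
Since $M_{k,1,0}=J_k$, the flow is
\[
\dot L=-[f_kD^{-1}f_k^*,L]_+,\qquad
\dot f_k=L\la f_k+\sum_{i\ne k}f_iu_{ik},\qquad \dot f_i=-f_ku_{ki}\quad(i\ne k),
\]
together with the adjoint equations. The primitive of $f_k^*f_k$, which need not be periodic, does not occur.

In particular, take $U=\CC$, $N=2$, $V_1=V_2=\CC^{1|1}$ and $L=\partial$. This value of $L$ is fixed by every Hamiltonian flow, so the phase space is $W$ with its canonical bracket. The supersymmetric Davey--Stewartson system is obtained in \cite{H}, following \cite{NP}, from the two flows $d/d\tau_{1,1}$ and $d/dt_2+d/d\tau_{2,1}$. By Theorem~\ref{T4}, for $e^{\mu_1}\ne e^{\mu_2}$ they are commuting flows on all of $W$, with the Hamiltonians
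\[
H_{1,1,0}\qquad\text{and}\qquad\gamma_2+H_{1,2,0}=2H_{1,2,0}+H_{2,2,0}.
\]
Besides the local integrals $\gamma_n$ they have the independent series of integrals $H_{1,s,0}$, and all the $H_{k,s,j}$ are conserved.

\section{Conclusion}

The Lax flows and their additional symmetries come from one splitting of one algebra. The former belong to the trace at infinite quasi-momentum, and the latter to the traces at the Floquet multipliers of the eigenfunctions. The closing remark of \cite{H} points out that the B\"acklund transformation depends on the choice of an invariant scalar product. Theorem~\ref{T1} lists all trace forms on the algebra of rational operators. Theorem~\ref{T5} shows that, at a generic point and up to constant gauge transformations, their Casimir flows account for all the symmetries \eqref{xi} that exist on the circle.

Our statements concern vector fields and their Hamiltonians. We do not assert convergence of the series $A(z)$ or solvability of the Cauchy problems. The second Poisson structure has been constructed for the Lax operator only, and the symmetries of negative or half-integer grade found in \cite{NP} have not been considered.

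\end{document}
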